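\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Functional Correlation Bounds and Optimal Iterated Moment Bounds for Young Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a mixing nonuniformly hyperbolic map with a Young tower whose return time has tails $O(n^{-\beta})$. Fleming-V\'azquez proved that $T$ satisfies a functional correlation bound with rate $n^{-(\beta-1)}$. For $\beta>2$ he deduced the optimal moment bounds for Birkhoff sums and iterated sums that are used in deterministic homogenisation.

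We give short proofs of both theorems, with the same hypotheses and exponents. The first is reduced to Young's classical mixing rate by approximating on time windows of fixed length. The second follows by cutting the iterated sum once, in the middle, and using the uniform convexity of $L^p$.
\end{abstract}

\section{Introduction}

Let $T\colon M\to M$ preserve a probability measure $\mu$, and let a $\mu$-random orbit $y_k=T^ky_0$ drive a slow variable in $\R^d$:
\[
x_{k+1}=x_k+n^{-1}a(x_k,y_k)+n^{-1/2}b(x_k,y_k).
\]
The problem of \emph{deterministic homogenisation} is to show that $t\mapsto x_{\lfloor nt\rfloor}$ converges in law to a diffusion. In the rough path approach of \cite{KM16,CFKMZ22}, two properties of $T$ are required. One is an iterated weak invariance principle. The other is a moment bound for the sums
\begin{equation}\label{eq:sums}
S_v(n)=\sum_{0\le i<n}v\circ T^i,\qquad
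\bbS_{v,w}(n)=\sum_{0\le i<j<n}v\circ T^i\;w\circ T^j .
\end{equation}

For maps modelled by Young towers \cite{You98,You99} with tails $O(n^{-\beta})$, the invariance principle holds when $\beta>2$ \cite{KM16,MV16}. The moment bounds were obtained in that range for nonuniformly expanding maps \cite{KKM22}, and for $\beta>5$ in the nonuniformly hyperbolic case \cite{DMN20}. Fleming-V\'azquez \cite{FV22} closed the gap with two theorems: Young towers satisfy a functional correlation bound, and this bound implies the optimal moment estimates. We reprove both.

\paragraph{The correlation bound.}
In \cite{FV22} the functional is approximated by one that depends on the orbit up to a variable, unbounded time. One must then prove a Lipschitz estimate for the image of the approximation under the transfer operator, and combine it with a pointwise estimate from operator renewal theory. We approximate on windows of fixed length instead. The past and the future then involve disjoint sets of times, so the approximation only has to be bounded, and neither estimate is needed. The one result on towers that we quote is Young's $L^1$ mixing rate for one-sided towers \cite{You99}, which is also part of the background in \cite{FV22}.

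\paragraph{The moment bounds.}
In \cite{FV22} the sums are divided into many blocks, and an inductive lemma compares these with independent copies. Two further inductions follow, one for $S_v$ and one for $\bbS_{v,w}$. They use the inequalities of Rosenthal and of von Bahr and Esseen, according to the exponent. Later work quotes or adapts this scheme \cite{FV23,FW26}. We use just two blocks and treat both sums and all exponents together. Uniform convexity shows that the best constant $D$ up to a given time satisfies $D\le\lambda D+CD^{1-t}$ with $\lambda<1$ and $t>0$, and this bounds $D$.

\paragraph{Sources of the ideas.}
From \cite{FV22} we keep the division into two theorems, the reduction to a mixing tower, and the idea of applying the correlation bound to a power of the sum across a gap proportional to $n$. Approximation by finitely many coordinates of a mixing process is classical \cite{Ibr62,HK82}. For two-sided towers, reference points in cylinders are used in \cite{MT14,FV22}, and a representation by a two-sided Markov shift is used in \cite{CDKM23}. Splitting an ordinary sum into two halves and a gap goes back to Doob \cite[Ch.~V]{Doo53} and Ibragimov \cite{Ibr62}. It is also well known that uniform convexity produces cancellation in random sums; see \cite{Pis75}. Our contribution is to combine these devices into a short proof.

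\subsection{Illustrative examples}
The results cover the same systems as \cite{FV22}. These include the following slowly mixing invertible maps.
\begin{itemize}[leftmargin=*]
\item \textbf{Intermittent baker's maps} \cite{MV16}, where $\beta$ is determined by the neutral fixed point. They show that the restriction $\beta>2$ is natural, since otherwise the standard central limit theorem fails \cite{Gou04}.
\item \textbf{Billiards}, such as Bunimovich flowers \cite{CZ05a}, where any $\beta<3$ is allowed, and dispersing tables with flat points \cite{CZ05b}.
\end{itemize}

\noindent\textbf{Notation}\quad
We write $|\cdot|_p$ for the $L^p$ norm and $|\cdot|_\infty$ for the supremum norm. All functions are assumed measurable. The constant $C$ may change between occurrences, but never depends on the observables, the times or the number of variables.

\medskip
Section~\ref{sec:main} states the two theorems. They are proved in Sections~\ref{sec:towers} and~\ref{sec:moments} respectively, and the two proofs are independent.

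\section{Main results}\label{sec:main}

Suppose that $T$ is modelled by a Young tower. Let $\cH(M)$ be the space of dynamically H\"older observables, with norm $\|v\|_\cH=|v|_\infty+[v]_\cH$. These notions are recalled in Section~\ref{sec:prereq}. For $G\colon M^q\to\R$ and $0\le i<q$, let $[G]_{\cH,i}$ be the supremum of $[v]_\cH$ over all functions $v$ obtained from $G$ by freezing every variable except the $i$th. Put
\[
\|G\|_\cH=|G|_\infty+\sum_{i=0}^{q-1}[G]_{\cH,i}.
\]
The following condition is the version in \cite{FV22} of one due to Lepp\"anen \cite{Lep17}.

\begin{defn}
Let $\gamma>0$. The map $T$ satisfies the \emph{Functional Correlation Bound with rate $n^{-\gamma}$} if there is $C>0$ such that
\begin{multline}\label{eq:fcb}
\bigg|\int G(T^{n_0}x,\dots,T^{n_{q-1}}x)\,d\mu(x)\\
-\iint G(T^{n_0}x,\dots,T^{n_{p-1}}x,T^{n_p}x',\dots,T^{n_{q-1}}x')\,d\mu(x)\,d\mu(x')\bigg|\\
\le C(n_p-n_{p-1})^{-\gamma}\|G\|_\cH
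\end{multline}
whenever $1\le p<q$, $0\le n_0\le\dots\le n_{q-1}$, $n_{p-1}<n_p$ and $\|G\|_\cH<\infty$.
\end{defn}

The next two statements are Theorems~2.3 and~2.4 of \cite{FV22}.

\begin{theorem}\label{thm:fcb}
If $T$ is mixing and is modelled by a two-sided Young tower with tails $O(n^{-\beta})$, where $\beta>1$, then the Functional Correlation Bound holds with rate $n^{-(\beta-1)}$.
\end{theorem}

\begin{theorem}\label{thm:moments}
If the Functional Correlation Bound holds with rate $n^{-\gamma}$, where $\gamma>1$, then there is $C>0$ such that the sums \eqref{eq:sums} satisfy
\begin{enumerate}[label=(\alph*)]
\item $|S_v(n)|_{2\gamma}\le Cn^{1/2}\|v\|_\cH$,
\item $|\bbS_{v,w}(n)|_{\gamma}\le Cn\|v\|_\cH\|w\|_\cH$,
\end{enumerate}
for every $n\ge1$ and all $v,w\in\cH(M)$ of mean zero.
\end{theorem}

\begin{remark}
In particular, for $T$ as in Theorem~\ref{thm:fcb} with $\beta>2$,
\[
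|S_v(n)|_{2(\beta-1)}\le Cn^{1/2}\|v\|_\cH,\qquad
|\bbS_{v,w}(n)|_{\beta-1}\le Cn\|v\|_\cH\|w\|_\cH .
\]
These are the estimates that \cite{FV22} combines with \cite{CFKMZ22,MV16} to obtain homogenisation.
\end{remark}

\section{Young towers}\label{sec:towers}

\subsection{Prerequisites}\label{sec:prereq}

The setting is that of \cite{BMT21,FV22}. It involves constants $K>0$ and $\theta\in(0,1)$.

\medskip\noindent\textbf{Gibbs--Markov maps.}
Let $\bar F$ be an ergodic measure-preserving map of a probability space $(\bar Y,\bar\mu_Y)$. Let $\alpha$ be an at most countable partition into sets of positive measure, each of which $\bar F$ maps onto $\bar Y$ by a measurable bijection. The separation time $s(y,y')$ is the least $n\ge0$ for which $\bar F^ny$ and $\bar F^ny'$ belong to different elements of $\alpha$. We require that it is finite for $y\ne y'$, and that the inverse Jacobian $\zeta=d\bar\mu_Y/d(\bar\mu_Y\circ\bar F)$ satisfies
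\begin{equation}\label{eq:distortion}
|\log\zeta(y)-\log\zeta(y')|\le K\theta^{s(y,y')}\qquad(y,y'\in a,\ a\in\alpha).
\end{equation}

Let $F$ be an ergodic measure-preserving map of a bounded metric space $(Y,d)$ with Borel probability measure $\mu_Y$. It is a \emph{two-sided Gibbs--Markov map} if there is a measure-preserving semiconjugacy $\bar\pi\colon Y\to\bar Y$ from $F$ to such an $\bar F$, and
\begin{equation}\label{eq:contraction}
d(F^ny,F^ny')\le K\big(\theta^n+\theta^{s(y,y')-n}\big)\qquad(y,y'\in Y,\ n\ge0).
\end{equation}
Here $s(y,y')$ means $s(\bar\pi y,\bar\pi y')$, and $\theta^\infty=0$.

\medskip\noindent\textbf{Towers.}
Let $\phi\colon\bar Y\to\Z^+$ be integrable and constant on elements of $\alpha$. We also regard $\phi$ as a function on $Y$. The two-sided tower and its map are
\[
\Delta=\{(y,\ell)\in Y\times\Z:0\le\ell<\phi(y)\},\qquad
f(y,\ell)=\begin{cases}(y,\ell+1),&\ell+1<\phi(y),\\(Fy,0),&\ell+1=\phi(y).\end{cases}
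\]
The map $f$ preserves $\mu_\Delta=(\mu_Y\times\text{counting})/\int\phi\,d\mu_Y$. The \emph{base} is the set $\{\ell=0\}$. The same construction over $\bar F$ gives the one-sided tower $(\bar\Delta,\bar f,\bar\mu_\Delta)$, which is a factor of $\Delta$ through $\bar\pi(y,\ell)=(\bar\pi y,\ell)$. The towers are called \emph{mixing} if the values of $\phi$ have greatest common divisor $1$.

The map $T$ is \emph{modelled} by $\Delta$ if $Y\subset M$, $F=T^\phi$, and the semiconjugacy $\pi(y,\ell)=T^\ell y$ sends $\mu_\Delta$ to $\mu$. Throughout this section we assume that the tails satisfy $\mu_Y(\phi\ge n)=O(n^{-\beta})$, and we put $\gamma=\beta-1>0$. Write $\phi(y,\ell)=\phi(y)$ for the height of the column containing $(y,\ell)$. Then
\begin{equation}\label{eq:tall}
\bar\mu_\Delta(\phi>t)=\mu_\Delta(\phi>t)\le\int_{\{\phi>t\}}\phi\,d\mu_Y\le Ct^{-\gamma}\qquad(t>0).
\end{equation}

\medskip\noindent\textbf{Dynamically H\"older observables.}
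For $v\colon M\to\R$, the seminorm $[v]_\cH$ is the least constant such that
\begin{equation}\label{eq:holder}
|v(T^\ell y)-v(T^\ell y')|\le[v]_\cH\big(d(y,y')+\theta^{s(y,y')}\big)\qquad(y,y'\in Y,\ 0\le\ell<\phi(y)).
\end{equation}
The space $\cH(M)$ consists of the bounded $v$ with $[v]_\cH<\infty$. In the usual examples it contains the H\"older observables of a given exponent, for suitable $d$ and $\theta$ \cite[Proposition~7.3]{BMT21}. In proving Theorem~\ref{thm:fcb} we may use the same $\theta$ in \eqref{eq:distortion}, \eqref{eq:contraction} and \eqref{eq:holder}. Indeed, increasing $\theta$ preserves the first two conditions, after enlarging $K$, and decreases the seminorm.

\medskip\noindent\textbf{Cylinders.}
Let $\cP$ be the partition of $\bar\Delta$ into the sets $a\times\{\ell\}$ with $a\in\alpha$, and let $\cP_n=\bigvee_{j=0}^n\bar f^{-j}\cP$. For $x\in\bar\Delta$, let $A_n(x)$ be the element of $\cP_n$ containing $x$. Let $\psi_n(x)$ be the number of $j\in\{1,\dots,n\}$ for which $\bar f^jx$ is in the base. We lift $A_n$ and $\psi_n$ to $\Delta$ by $\bar\pi$. Up to time $n$, the orbit of $x=(y,\ell)$ visits the columns over $y,Fy,\dots,F^{\psi_n(x)}y$. Hence, on either tower,
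\begin{equation}\label{eq:cylinder}
A_n(x')=A_n(x)\quad\Longleftrightarrow\quad x'=(y',\ell)\text{ with }s(y,y')>\psi_n(x).
\end{equation}

\medskip\noindent\textbf{Young's theorem.}
Let $L$ be the transfer operator of $\bar f$, so that $\int Lu\cdot h\,d\bar\mu_\Delta=\int u\cdot h\circ\bar f\,d\bar\mu_\Delta$. Give $\bar\Delta$ the metric in which $(y,\ell)$ and $(y',\ell')$ are at distance $\theta^{s(y,y')}$ if $\ell=\ell'$, and at distance $1$ otherwise. Let $\|u\|_\theta$ be the sum of $|u|_\infty$ and the Lipschitz constant of $u$.

\begin{theorem}[Young {\cite[Theorem~2]{You99}}; see also \cite{KKM19}]\label{thm:young}
On a mixing one-sided tower with tails $O(n^{-\beta})$, every Lipschitz function $u$ satisfies
\[
\Big|L^nu-\int u\,d\bar\mu_\Delta\Big|_1\le Cn^{-(\beta-1)}\|u\|_\theta\qquad(n\ge1).
\]
\end{theorem}

Young states the rate for each regular probability density. The form above follows by adding a constant to $u$, normalising, and applying the uniform boundedness principle.

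\subsection{Reduction to a mixing tower}

It is enough to prove the following special case of Theorem~\ref{thm:fcb}.

\begin{lemma}\label{lem:mixing}
If $T$ is modelled by a mixing tower with tails $O(n^{-\beta})$, then \eqref{eq:fcb} holds with $\gamma=\beta-1$.
\end{lemma}

The left side of \eqref{eq:fcb} is at most $2|G|_\infty$, so gaps $n_p-n_{p-1}$ of bounded size can always be ignored.

\begin{proof}[Proof of Theorem~\ref{thm:fcb}]
We argue as in \cite{BMT21,FV22}. Let $b$ be the greatest common divisor of the values of $\phi$. The tower over $F$ with return time $\phi/b$ is mixing. The map $(y,\ell)\mapsto T^{b\ell}y$ sends its measure to a $T^b$-invariant probability measure bounded by $b\mu$. This measure equals $\mu$, because $T$ is mixing and so $T^b$ is ergodic. Thus the new tower models $T^b$.

Write $n_i=bn_i'+r_i$ with $0\le r_i<b$, and set $G'(z_0,\dots,z_{q-1})=G(T^{r_0}z_0,\dots,T^{r_{q-1}}z_{q-1})$. If $\ell<\phi(y)/b$ then $b\ell+r_i<\phi(y)$, so the norm of $G'$ for the new tower is at most $\|G\|_\cH$. Also $n_p'-n_{p-1}'\ge(n_p-n_{p-1})/(2b)$ once $n_p-n_{p-1}\ge2b$. Now apply Lemma~\ref{lem:mixing} to $T^b$, $G'$ and the times $n_i'$.
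\end{proof}

\subsection{Approximation on finite windows}

The itinerary during a time window nearly determines the value of an observable at the midpoint of the window. For $R\ge1$, the error is measured by the function
\[
\delta_R=\theta^{\psi_R}+\theta^{\psi_R\circ f^R}\colon\Delta\to\R .
\]

\begin{lemma}\label{lem:window}
\begin{enumerate}[label=(\roman*)]
\item If $x,x'\in\Delta$ and $A_{2R}(x)=A_{2R}(x')$, then for all $v\in\cH(M)$,
\[
|v(\pi f^Rx)-v(\pi f^Rx')|\le(K+1)[v]_\cH\,\delta_R(x).
\]
\item $\int\delta_R\,d\mu_\Delta\le CR^{-\gamma}$.
\end{enumerate}
\end{lemma}

Part (ii) is known \cite[Lemma~5.5]{KKM19}. The proof below uses only invariance of the measure and \eqref{eq:tall}.

\begin{proof}
(i) Put $j=\psi_R(x)$ and $k=\psi_R(f^Rx)$. By \eqref{eq:cylinder}, $x=(y,\ell)$ and $x'=(y',\ell)$ with $s(y,y')>j+k$. So $f^Rx=(F^jy,\ell')$ and $f^Rx'=(F^jy',\ell')$ for a common $\ell'$. We have $s(F^jy,F^jy')>k$, and $d(F^jy,F^jy')\le K(\theta^j+\theta^k)$ by \eqref{eq:contraction}. Now use \eqref{eq:holder}.

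(ii) Suppose that $\psi_R(x)=k$, and put $t=R/(2k+2)$. The orbit segment $fx,\dots,f^Rx$ consists of at most $k+1$ passages through columns. Passages through columns of height at most $t$ account for at most $R/2$ of its points. Hence $\sum_{j=1}^R1_{\{\phi>t\}}(f^jx)\ge R/2$. By Markov's inequality and \eqref{eq:tall},
\[
\mu_\Delta(\psi_R=k)\le2\mu_\Delta(\phi>t)\le C(k+1)^\gamma R^{-\gamma}.
\]
Therefore $\int\delta_R\,d\mu_\Delta=2\sum_{k\ge0}\theta^k\mu_\Delta(\psi_R=k)\le CR^{-\gamma}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mixing}}

Assume now that the tower is mixing. We first show that the itinerary process is absolutely regular with rate $n^{-\gamma}$. Mixing estimates of this type for cylinders in a tower are familiar; compare \cite{HP14}.

\begin{lemma}\label{lem:regular}
For $m\ge0$, $n\ge1$ and bounded $H\colon\cP_m\times\bar\Delta\to\R$,
\[
\bigg|\int H(A_m(x),\bar f^{m+n}x)\,d\bar\mu_\Delta(x)-\iint H(A_m(x),x')\,d\bar\mu_\Delta(x)\,d\bar\mu_\Delta(x')\bigg|\le Cn^{-\gamma}|H|_\infty .
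\]
\end{lemma}

\begin{proof}
The difference equals $\sum_{A\in\cP_m}\int\big(L^{m+n}1_A-\bar\mu_\Delta(A)\big)H(A,\cdot)\,d\bar\mu_\Delta$. So it suffices to show that
\begin{equation}\label{eq:beta}
\sum_{A\in\cP_m}\big|L^{m+n}1_A-\bar\mu_\Delta(A)\big|_1\le Cn^{-\gamma}.
\end{equation}

Fix $A\in\cP_m$. By \eqref{eq:cylinder}, $A=c\times\{\ell\}$, where $c\in\bigvee_{i<k}\bar F^{-i}\alpha$ and $k=\psi_m|_A+1$. The first visit to the base after time $m$ occurs at the same time $\tau=\tau(A)>m$ for all points of $A$, and $\bar f^\tau(y,\ell)=(\bar F^ky,0)$ on $A$. Thus $L^\tau1_A$ vanishes off the base. Its value at $(y,0)$ is $\rho(y)=\prod_{i<k}\zeta(\bar F^iy_c)$, where $y_c$ is the unique point of $c$ with $\bar F^ky_c=y$. Summing \eqref{eq:distortion} along the orbit gives
\[
|\log\rho(y)-\log\rho(y')|\le K(1-\theta)^{-1}\theta^{s(y,y')}.
\]
Hence the supremum and the Lipschitz constant of $\rho$ are at most $C\int\rho\,d\bar\mu_Y=C\bar\mu_Y(c)$. In other words, $\|L^\tau1_A\|_\theta\le C\bar\mu_\Delta(A)$.

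If $\tau\le m+n/2$, apply Theorem~\ref{thm:young} to $u=L^\tau1_A$ with $m+n-\tau\ge n/2$ iterates. It shows that $A$ contributes at most $Cn^{-\gamma}\bar\mu_\Delta(A)$ to \eqref{eq:beta}. Every other $A$ contributes at most $2\bar\mu_\Delta(A)$ and is contained in $\{\phi\circ\bar f^m>n/2\}$. This set has measure at most $Cn^{-\gamma}$ by \eqref{eq:tall}. Summing over $A$ proves \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
We may assume that $R=\lfloor(n_p-n_{p-1})/3\rfloor\ge1$. Choose a point $x_A\in\bar\pi^{-1}A$ for each $A\in\cP_{2R}$, and define $\sigma,\hat\sigma\colon\Delta\to M$ by
\[
\sigma(x)=\pi f^Rx,\qquad\hat\sigma(x)=\pi f^Rx_{A_{2R}(x)}.
\]
Set
\[
U(x,x')=G(\sigma f^{n_0}x,\dots,\sigma f^{n_{p-1}}x,\sigma f^{n_p}x',\dots,\sigma f^{n_{q-1}}x'),
\]
and define $\widehat U$ in the same way from $\hat\sigma$. Since $\sigma$ is a measure-preserving semiconjugacy from $f$ to $T$, the left side of \eqref{eq:fcb} is $|\nabla U|$, where
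\[
\nabla U=\int U(x,x)\,d\mu_\Delta(x)-\iint U(x,x')\,d\mu_\Delta(x)\,d\mu_\Delta(x').
\]

Change the arguments of $G$ one at a time. By Lemma~\ref{lem:window}(i),
\[
|U-\widehat U|(x,x')\le(K+1)\Big(\sum_{i<p}[G]_{\cH,i}\,\delta_R(f^{n_i}x)+\sum_{i\ge p}[G]_{\cH,i}\,\delta_R(f^{n_i}x')\Big).
\]
Lemma~\ref{lem:window}(ii) then gives $|\nabla U-\nabla\widehat U|\le CR^{-\gamma}\sum_i[G]_{\cH,i}$.

Finally, let $m=n_{p-1}+2R$. Since $\hat\sigma$ is a function of $A_{2R}$, we can write $\widehat U(x,x')=H(A_m(x),\bar f^{n_p}\bar\pi x')$ with $|H|_\infty\le|G|_\infty$. As $n_p-m\ge R$, Lemma~\ref{lem:regular} gives $|\nabla\widehat U|\le CR^{-\gamma}|G|_\infty$. Adding the two estimates proves \eqref{eq:fcb}.
\end{proof}

\section{Moment bounds}\label{sec:moments}

We turn to Theorem~\ref{thm:moments}. From now on $\gamma>1$, and constants depend only on $\gamma$ and the constant in \eqref{eq:fcb}.

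The space $L^\gamma$ is uniformly convex \cite{Cla36}. In particular, there is $\kappa=\kappa(\gamma)\in(0,2)$ such that
\begin{equation}\label{eq:convex}
|X|_\gamma=|X'|_\gamma\le|X-X'|_\gamma\quad\Longrightarrow\quad|X+X'|_\gamma\le\kappa|X|_\gamma .
\end{equation}

\begin{lemma}\label{lem:two}
If $X,X'\in L^\gamma$ are independent and have the same law, then
\[
|X+X'|_\gamma\le\kappa|X|_\gamma+4|\E X|.
\]
\end{lemma}

\begin{proof}
We have $X-\E X=\E[X-X'\mid X]$, so $|X-\E X|_\gamma\le|X-X'|_\gamma$. Thus \eqref{eq:convex} applies to the centred variables, and $|X+X'|_\gamma\le\kappa|X-\E X|_\gamma+2|\E X|\le\kappa|X|_\gamma+4|\E X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By homogeneity, we let $v,w$ range over mean zero observables with $\|v\|_\cH,\|w\|_\cH\le1$. Fix $N\ge1$, and let $D$ be the least number in $[1,\infty)$ such that
\[
|\bbS_{v,w}(n)|_\gamma\le Dn\qquad\text{for all }n\le N\text{ and all such }v,w.
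\]
It exists because $|\bbS_{v,w}(n)|\le n^2$. The identity $S_v(n)^2=2\bbS_{v,v}(n)+\sum_{i<n}v^2\circ T^i$ gives
\begin{equation}\label{eq:high}
|S_v(n)|_{2\gamma}^2\le3Dn\qquad(n\le N).
\end{equation}
So both (a) and (b) follow if we bound $D$ independently of $N$.

Taking $G(z_0,z_1)=v(z_0)w(z_1)$ in \eqref{eq:fcb} gives $|\int v\;w\circ T^j\,d\mu|\le Cj^{-\gamma}$, which is summable. Hence
\begin{equation}\label{eq:mean}
\Big|\int\bbS_{v,w}(n)\,d\mu\Big|\le Cn ,
\end{equation}
and the same identity yields $|S_v(n)|_1^2\le|S_v(n)|_2^2\le Cn$. Put $t=1/(2\gamma-1)\in(0,1)$, so that $\frac1\gamma=t+\frac{1-t}{2\gamma}$. By H\"older's inequality and \eqref{eq:high},
\begin{equation}\label{eq:low}
|S_v(n)|_\gamma^2\le|S_v(n)|_1^{2t}\,|S_v(n)|_{2\gamma}^{2(1-t)}\le CD^{1-t}n\qquad(n\le N).
\end{equation}

Choose $\eps>0$, depending only on $\gamma$, such that $\lambda=\kappa/2+8\sqrt\eps<1$. Let $2/\eps\le n\le N$. Put $m=\lfloor(1-\eps)n/2\rfloor\ge1$ and $g=n-2m$, so that $\eps n\le g\le2\eps n$. We view $\{0,\dots,n-1\}$ as two blocks of length $m$ separated by a gap of length $g$.

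\medskip\noindent\emph{Step 1: remove the gap.}
Define
\[
P(z_0,\dots,z_{2m-1})=\sum_{0\le i<j<2m}v(z_i)w(z_j),\qquad
Q(x)=P(x,\dots,T^{m-1}x,T^{m+g}x,\dots,T^{n-1}x).
\]
The terms of $\bbS_{v,w}(n)$ missing from $Q$ are those with an index in the gap:
\[
\bbS_{v,w}(n)-Q=\bbS_{v,w}(g)\circ T^m+S_v(m)\cdot S_w(g)\circ T^m+S_v(g)\circ T^m\cdot S_w(m)\circ T^{m+g}.
\]
By the definition of $D$, the Cauchy--Schwarz inequality and \eqref{eq:high},
\begin{equation}\label{eq:step1}
|\bbS_{v,w}(n)-Q|_\gamma\le Dg+6D\sqrt{mg}\le8\sqrt\eps\,Dn .
\end{equation}

\medskip\noindent\emph{Step 2: make the blocks independent.}
As a function of the single variable $z_i$, the sum $P$ has the form $av(z_i)+bw(z_i)+c$ with $|a|+|b|\le n$. So $[P]_{\cH,i}\le n$. Also $|P|_\infty\le n^2$, and $u\mapsto|u|^\gamma$ has Lipschitz constant $\gamma n^{2\gamma-2}$ on $[-n^2,n^2]$. Therefore $G=|P|^\gamma$ satisfies $\|G\|_\cH\le(1+\gamma)n^{2\gamma}$. On $(M^2,\mu\times\mu)$, define
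\[
Q'(x,x')=P(x,\dots,T^{m-1}x,x',\dots,T^{m-1}x').
\]
Apply \eqref{eq:fcb} to $G$ across the gap and use the invariance of $\mu$. This gives $|Q|_\gamma^\gamma\le|Q'|_\gamma^\gamma+C(\eps n)^{-\gamma}n^{2\gamma}$. Since $\eps$ is fixed,
\begin{equation}\label{eq:step2}
|Q|_\gamma\le|Q'|_\gamma+Cn .
\end{equation}

\medskip\noindent\emph{Step 3: use independence.}
We have
\[
Q'(x,x')=\bbS_{v,w}(m)(x)+\bbS_{v,w}(m)(x')+S_v(m)(x)\,S_w(m)(x').
\]
By Lemma~\ref{lem:two} and \eqref{eq:mean}, the sum of the first two terms has $L^\gamma$ norm at most $\kappa Dm+Cm$. By independence, the last term has norm $|S_v(m)|_\gamma|S_w(m)|_\gamma$, which is at most $CD^{1-t}m$ by \eqref{eq:low}. As $m\le n/2$ and $D\ge1$,
\begin{equation}\label{eq:step3}
|Q'|_\gamma\le\big(\tfrac\kappa2D+CD^{1-t}\big)n .
\end{equation}

\medskip
Together, \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} show that
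\[
|\bbS_{v,w}(n)|_\gamma\le(\lambda D+CD^{1-t})\,n\qquad(2/\eps\le n\le N).
\]
Taking $C\ge2/\eps$ makes this true for $n<2/\eps$ as well. By the minimality of $D$ we obtain $D\le\lambda D+CD^{1-t}$. Hence $D\le\big(C/(1-\lambda)\big)^{1/t}$, which does not depend on $N$.
\end{proof}

\end{document}
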